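\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The gamma law for H\'enon maps]
{The gamma law for almost all reversible\\ H\'enon maps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roberts and Vivaldi conjectured that the scaled periods of a reversible
polynomial automorphism over a large finite field have the distribution
$\cR(x)=1-e^{-x}(1+x)$. They proved this law for the average over all pairs of
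involutions with prescribed numbers of fixed points. We prove it within the
family of H\'enon maps $(x,y)\mapsto(y,f(y)-x)$ of $\FF_q^2$, with $q$ odd. The
law holds for all but a vanishing proportion of the polynomials $f$ of degree
less than $q$. It also holds for any polynomial of fixed degree $d\geq2$ prime
to $q$, once a proportion of order $\log\log q/\log q$ of its values has been
resampled at random. In both cases asymmetric cycles occupy a vanishing part of
the plane.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distribution of periods of a {\it reversible}
permutation, that is, a product $L=H\circ G$ of two involutions of a set $\Omega$
with $N$ points. A cycle of $L$ is {\it symmetric} if $G$ maps it to itself. With
$g=\#\Fix G$ and $h=\#\Fix H$, there are $(g+h)/2$ symmetric cycles. Assuming
$g+h>0$, we measure periods in units of $z=2N/(g+h)$, and put
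$$
D(x)=\frac1N\,\#\{\omega\in\Omega:\ \omega\text{ has minimal period at most }xz\}.
$$
The basic examples are the area-preserving H\'enon maps of $\Omega=\FF_q^2$,
\begin{equation}\label{eq:Henon}
L_f(x,y)=(y,f(y)-x),\qquad G(x,y)=(y,x),\qquad H(x,y)=(x,f(x)-y),
\end{equation}
where $f$ is a polynomial. For odd $q$ they have $g=h=z=q$.

On the basis of experiments, Roberts and Vivaldi \cite{RV05} conjectured that, for
a planar polynomial automorphism with a single family of reversing symmetries,
reduced modulo a growing prime, $D$ tends to the gamma distribution
$$
\cR(x)=1-e^{-x}(1+x).
$$
In \cite[theorem A]{RV09} they proved that the {\it mean} of $D(x)$ over all pairs
of involutions with given $g$ and $h$ tends to $\cR(x)$, and that asymmetric
cycles are negligible, provided that
\begin{equation}\label{eq:gh}
g+h\to\infty,\qquad (g+h)/N\to0 .
\end{equation}

Products of random involutions were studied further by Lugo \cite{Lugo}, and
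factorizations into involutions by Burnette and Schmutz \cite{BS}. The
distribution $\cR$ has been observed numerically for several lattice maps
\cite{NRV,RBV}. De Faria and Hutz \cite{dFH} observed it on Wehler K3 surfaces,
for which they verified \eqref{eq:gh} and invoked the theorem of \cite{RV09}. That
theorem, however, concerns an average over all pairs, and does not by itself apply
to a thin subfamily. For $N=q^2$ and $g=h=q$ there are
$\exp((2+o(1))q^2\log q)$ pairs, of which only $q^q$ have the form
\eqref{eq:Henon}. We know of no earlier proof of the law for a family of H\'enon
maps.

We say that a sequence of random pairs $(G,H)$ {\it obeys the gamma law} if both
$\sup_{x\geq0}|D(x)-\cR(x)|$ and the proportion of points on asymmetric cycles
tend to zero in probability. This is a statement about almost every individual
map, and it implies convergence of the mean. Our main results are the following.

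\bigskip\noindent{\bf Theorem A.} {\sl
Let $q\to\infty$ through odd prime powers, and let $f$ be chosen uniformly among
the polynomials of degree less than $q$ over $\FF_q$. Then $L_f$ obeys the gamma
law.}

\bigskip\noindent{\bf Theorem B.} {\sl
Fix $d\geq2$, and let $q\to\infty$ through odd prime powers coprime to $d$. For
each $q$ let $f_0$ be any polynomial of degree $d$ over $\FF_q$. Form $f$ by
replacing each value of $f_0$, independently with probability $\eps$, by a uniform
element of $\FF_q$, where
$$
5000\,\log d\;\frac{\log\log q}{\log q}\leq\eps\leq1 .
$$
Then $L_f$ obeys the gamma law.}

\bigskip\noindent
Thus the quadratic map with $f_0(x)=x^2+a$ satisfies the conjecture, for every
$a$, after a random change of a vanishing proportion of its values. The perturbed
map is again a reversible polynomial automorphism of the form \eqref{eq:Henon},
typically of large degree. We do not prove the conjecture for an unperturbed map.
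Both theorems are cases of theorem \ref{theorem:Main} below, which holds on any
abelian group of odd order, and so also in higher dimensions.

For the model of \cite{RV09} itself, a much shorter argument replaces convergence
of the mean by convergence for almost every pair.

\bigskip\noindent{\bf Theorem C.} {\sl
A uniformly random pair of involutions of $N$ points, with $g(N)$ and $h(N)$ fixed
points, obeys the gamma law if and only if \eqref{eq:gh} holds.}

\bigskip
The difference in difficulty has a simple cause. An orbit of a pair of random
involutions consults a vanishing part of the random data. An orbit of $L_f$ has
length of order $q$, so it consults a positive proportion of all the values of
$f$, and a positive proportion of its steps are forced by its past. We cut the
orbit at the places where it meets two unused random values in succession. The
mean length of a piece, and its chance of reaching a fixed point of $G$ or $H$,
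can then be computed by the tower decomposition underlying Kac's recurrence
theorem \cite{Kac}. The main task is to show that such cuts remain frequent.

The closest result in spirit is that of Arratia, Canfield and Hales \cite{ACH},
who proved that the long cycles of a random binary feedback shift register of
growing width behave like those of a random permutation. As they do, we view
orbits as a decomposition of the edges of a graph, and exploit the effect of a
single value of the feedback function. Here the width is two, the alphabet grows,
and reversibility changes both the scale and the limit.

In section \ref{section:Arrivals} we reduce the gamma law to a statement on first
arrivals at the fixed sets, and prove theorem C. In section
\ref{section:Perturbations} we state the general theorem and deduce theorems A and
B. Its proof occupies sections \ref{section:Short}--\ref{section:Limit}. Section
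\ref{section:Remarks} contains further examples, and a comment on the size of
$\eps$.

\section{Periods and first arrivals}\label{section:Arrivals}

Let $\kappa(\omega)$ be the least $j\geq0$ with $L^j\omega\in\Fix G\cup\Fix H$, or
$\infty$ if there is none. Throughout, $\omega_1$ and $\omega_2$ are uniform points
of $\Omega$, independent of each other and of the map. The next lemma is a finite
form of the known relation between hitting and return times \cite{HLV}.

\begin{lemma}\label{lemma:Reduction}
Consider a sequence of random pairs with non-random $g$ and $h$, and with
$z\to\infty$. Suppose that, for every $x>0$,
\begin{equation}\label{eq:Arrivals}
\PP\bigl(\kappa(\omega_1)>xz/2\bigr)\to e^{-x},\qquad
\PP\bigl(\kappa(\omega_1)>xz/2,\ \kappa(\omega_2)>xz/2\bigr)\to e^{-2x}.
\end{equation}
Then the gamma law holds.
\end{lemma}

\begin{proof}
A cycle that meets $\Fix G\cup\Fix H$ is symmetric. Identify a symmetric cycle of
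period $t$ with $\ZZ/t\ZZ$, so that $L(i)=i+1$. Then $G(i)=c-i$ and $H(i)=c+1-i$
for some $c$. These two maps have two fixed points in total, which divide the
cycle into arcs of lengths $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$. Hence the
cycle has $\min(t,xz)+O(1)$ points with $\kappa\leq xz/2$. Summing over the $N/z$
symmetric cycles, we see that the proportion of such points in $\Omega$ is
$\Phi(x)+O(1/z)$, where
$$
\Phi(x)=\frac zN\sum_{\text{symmetric cycles}}\min(t/z,x).
$$
By \eqref{eq:Arrivals} and Chebyshev's inequality, $\Phi(x)\to1-e^{-x}$ in
probability. As $\Phi$ is concave, its right derivative lies between its left and
right difference quotients, so $\Phi'(x)\to e^{-x}$ in probability. The
contribution of symmetric cycles to $D(x)$ equals $\Phi(x)-x\Phi'(x)$, and
therefore tends to $\cR(x)$. Since $\cR(x)\to1$ as $x\to\infty$, asymmetric cycles
are negligible. The convergence is uniform in $x$ because $D$ is a distribution
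function and $\cR$ is a continuous one.
\end{proof}

\begin{proof}[Proof of theorem C]
Assume \eqref{eq:gh}, and put $J=\lfloor xz/2\rfloor=o(N)$. We have
$\kappa(\omega)>J$ exactly when $\omega\notin\Fix H$ and the walk from $\omega$
that applies $G,H,G,\ldots$ moves at each of its first $2J+1$ steps. Reveal this
walk from $\omega_1$ and then from $\omega_2$, stopping at the first fixed point.
As long as no point has been repeated, the next step fails to move with
probability $g/(N-O(J))$ or $h/(N-O(J))$. It leads to an earlier point with
probability $O(1/N)$, since only the ends of the walks are available as images.
Also, $\omega_2$ lies on the first walk with probability $O(J/N)$. So repetitions
have total probability $o(1)$, and \eqref{eq:Arrivals} follows from
$J(g+h)/N\to x$.

Conversely, $D$ vanishes on $[0,1/z)$, so the gamma law forces $z\to\infty$. If
$D(1)<1$, then $D$ has a jump of size at least $z/N$, so the law also forces
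$z/N\to0$.
\end{proof}

\section{Random perturbations of H\'enon maps}\label{section:Perturbations}

Let $A$ be an abelian group of odd order $q$. We call its elements {\it sites},
and those of $\Omega=A^2$ {\it points}. Fix $f_0:A\to A$ and $0<\eps\leq1$. Each
site is declared {\it noisy} with probability $\eps$, independently, and $U$
denotes the set of noisy sites. We let $f=f_0$ outside $U$, and give $f$
independent uniform values on $U$. The {\it data} at a site $x$ are the value
$f(x)$ and whether $x\in U$. The map $L=L_f$ is defined by \eqref{eq:Henon}.

Put $\varphi_0(x,y)=x$, $\varphi_1(x,y)=y$ and
$\varphi_{j+1}=f_0(\varphi_j)-\varphi_{j-1}$. We call $f_0$
{\it $(k,\beta)$-dispersive} if the following two conditions hold.
\begin{enumerate}
\item[(i)] For all $x,w,\Delta\in A$ with $\Delta\neq0$, and all $1\leq i,j\leq k$,
each of the equations
$$
\varphi_j(x,y)=w,\qquad \varphi_i(x,y)=\varphi_j(x,y)\ \ (i\neq j),\qquad
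\varphi_i(x,y)=\varphi_j(x,y+\Delta)
$$
has at most $\beta q$ solutions $y$.
\item[(ii)] For $0\leq i<j<k$, and for $y(x)=f_0(x)-x$ or $y(x)=f_0(x)/2$, the
equation $\varphi_i(x,y(x))=\varphi_j(x,y(x))$ has at most $\beta q$ solutions $x$.
\end{enumerate}

\begin{theorem}\label{theorem:Main}
Let $q\to\infty$, with $A,f_0,\eps,k,\beta$ depending on $q$. Suppose that $f_0$
is $(k,\beta)$-dispersive, and that for some integer $M=M(q)$
\begin{equation}\label{eq:M}
M\geq\max(\log q,\,1/\eps,\,k),\qquad \beta+(1-\eps)^k\leq M^{-2000}.
\end{equation}
Then $L_f$ obeys the gamma law.
\end{theorem}

No attempt has been made to optimize the constants.

\begin{proof}[Proof of theorems A and B]
Every $f_0$ is $(1,1/q)$-dispersive. Taking $\eps=1$ and $M=\lceil\log q\rceil$
gives theorem A, because each function on $\FF_q$ is represented by exactly one
polynomial of degree less than $q$.

Now let $f_0$ have degree $d\geq2$, prime to $q$. For fixed $x$ and $j\geq1$, the
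polynomial $\varphi_j(x,y)$ has degree $d^{j-1}$ in $y$. This degree is non-zero
in $\FF_q$, so $\varphi_j(x,y+\Delta)-\varphi_j(x,y)$ is a non-zero polynomial.
Moreover $\varphi_j(x,y(x))$ has degree $d^j$ in $x$. All the equations in (i) and
(ii) are therefore non-trivial, and $f_0$ is $(k,d^k/q)$-dispersive. Take
$k=\lfloor\log q/(2\log d)\rfloor$ and $M=\lceil\log q\rceil$. Then
$\beta\leq q^{-1/2}$ and $(1-\eps)^k\leq e\,(\log q)^{-2500}$, so \eqref{eq:M}
holds for large $q$.
\end{proof}

Until the end of section \ref{section:Limit} we assume the hypotheses of theorem
\ref{theorem:Main}, with $q$ sufficiently large, and write
$$
B=M^{100},\qquad \rho=B^{-10},\qquad s=2M^4 .
$$
Condition (i) forces $\beta\geq1/q$, so that $B^{20}\leq q\leq e^M$.

\section{Short orbit segments}\label{section:Short}

A {\it segment} of length $\ell$ is a sequence of sites $(x_0,\ldots,x_\ell)$ with
$$
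x_{j-1}+x_{j+1}=f(x_j),\qquad 0<j<\ell .
$$
This condition involves $f$ only at the interior terms, and is preserved by
reversing the sequence. Each point $\omega=(x_0,x_1)$ extends uniquely to a
two-sided solution, and we call $L^{j-1}\omega=(x_{j-1},x_j)$ its {\it point of
index $j$}. The {\it edges} of a segment are the unordered pairs
$\{x_{j-1},x_j\}$. Edges are {\it disjoint} if they have no site in common, and an
edge is {\it inside} a set if both its ends belong to that set. A segment is
{\it simple} if its terms are distinct. It is a {\it trail} if consecutive terms
differ and no edge is repeated. The {\it window} of a point is the segment of
length $2B$ that ends with it, and the point is {\it clean} if its window is
simple.

We first show that a uniform step is followed by a stretch without coincidences.

\begin{lemma}\label{lemma:Fresh}
Let $x\in W\subset A$ with $\#W\leq B^2$, and let $\Delta\neq0$. Suppose that the
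data outside $W$ have their original distribution, and that $y$ is uniform and
independent of them. Consider the segments of length $4B$ starting at $(x,y)$ and
at $(x,y+\Delta)$. With probability at least $1-\rho$, their $8B$ terms of positive
index are distinct and lie outside $W$.
\end{lemma}

\begin{proof}
List the sites $\varphi_j(x,y)$, $1\leq j\leq k$, and make a second list for
$y+\Delta$. Declare failure if two listed sites coincide or one lies in $W$.
Otherwise reveal which of them are noisy, and declare failure if a list has no
noisy site. In the absence of failure, each segment follows its list up to the
first noisy site $x'$. The value $f(x')$ has not been examined, so the next term
$y'$ is uniform. Continue each segment in turn in the same way, with the new list
$\varphi_j(x',y')$, $1\leq j\leq k$, which must also avoid all earlier lists.

At most $8B$ lists are needed. By (i), each particular coincidence has conditional
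probability at most $\beta$. So the probability of failure is at most
$8Bk(B^2+8Bk)\beta+8B(1-\eps)^k\leq\rho$.
\end{proof}

By reversal, a uniform point is clean with probability at least $1-\rho$. The next
lemma holds for all short segments simultaneously.

\begin{lemma}\label{lemma:Local}
The following event $\cL$ has probability at least $1-q^{-10}$.
\begin{enumerate}
\item[(a)] Two trails of length at most $4B$ with no common edge share at most $s$
noisy sites. In one such trail, at most $s$ noisy sites occur more than once.
\item[(b)] Every trail of length $B$ has $M^{45}$ disjoint edges inside $U$.
\item[(c)] For each site $x$, at most $q/B^2$ of the points $(w,x)$ are not clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the four exceptional probabilities found below is at most $q^{-11}$,
because $M\geq\log q$.

(a) Fix $(x_0,x_1)$ and reveal its segment of length $4B$ term by term. Call an
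index $j$ {\it new} if $x_j$ has not occurred before, and call a maximal interval
of new indices a {\it run}. Each run is a simple segment. At the first index
$j\geq1$ of a run for which $x_j$ is noisy, the term $x_{j+1}$ is uniform. By lemma
\ref{lemma:Fresh}, with $W=\{x_0,\ldots,x_j\}$, the run then lasts to the end with
conditional probability at least $1-\rho$. Hence, except with probability
$q^2\rho^M$, every segment of length at most $4B$ has at most $M+1$ runs that
contain a noisy site.

Next suppose that two simple segments $(x_i)$ and $(x'_j)$, of length at most $4B$
and with no common edge, share more than $M^2$ noisy sites. A sequence of more than
$M^2$ distinct numbers has a monotone subsequence with $M+1$ terms \cite{ES}. After
shortening the segments, and reversing one if necessary, we thus have $x_0=x'_0$
and
$$
x_{i_r}=x'_{j_r}\in U\quad(1\leq r\leq M),\qquad
0<i_1<\cdots<i_M,\quad 0<j_1<\cdots<j_M .
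$$
Fix $x_0,x_1,x'_1$ and these indices. Let $E_r$ be the event that the initial parts
up to $i_r$ and $j_r$ are simple, have no common edge, and satisfy the first $r$ of
the displayed conditions. Condition on these initial parts, and on $E_r$. By
simplicity, the value of $f$ at their common last site has not been examined. The
two next terms are therefore $y$ and $y+\Delta$, where $y$ is uniform and
$\Delta=x_{i_r-1}-x'_{j_r-1}$. Here $\Delta\neq0$ because the last edges differ.
Lemma \ref{lemma:Fresh} gives $\PP(E_{r+1}\mid E_r)\leq\rho$. So such a pair of
segments exists with probability at most $q^3(4B)^{2M}\rho^{M-1}$.

Every site of a trail belongs to one of its runs. Outside the two exceptional
events, two trails as in (a) therefore share at most $(M+1)^2M^2\leq s$ noisy sites.
A repeated noisy site of one trail belongs both to a run and to the part of the
trail after that run, which gives the same bound.

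(b) Fix $(x_0,x_1)$ and reveal its segment of length $B$. Make a trial at each new
index $j$ with $1\leq j<B$, unless one was made at $j-1$. The trial succeeds if
$x_j$ is noisy, $j+1$ is new, and $x_{j+1}$ is noisy. Its conditional probability
of success is at least $\eps^2/2\geq M^{-2}/2$, and successes give disjoint edges.
A trail of length $B$ has at least $\sqrt{2B}$ distinct sites, so it provides at
least $M^{50}/2$ trials. By Chernoff's bound for the binomial distribution, (b)
fails with probability at most $q^2\exp(-M^{48}/32)$.

(c) Reveal in turn the windows of $M$ points $(w,x)$, with independent uniform
$w$. By lemma \ref{lemma:Fresh}, with $W$ consisting of $x$ and the sites already
seen, the probability that none is clean is at most $\rho^M$. This probability is
the $M$th moment of the proportion in question. By Markov's inequality, (c) fails
with probability at most $q(B^2\rho)^M$.
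\end{proof}

We also need to know how trails end. Call $(w,x)$ {\it terminal} if $w\neq x$ and
$f(x)-w\in\{x,w\}$. The latter condition says that $L(w,x)\in\Fix G\cup\Fix H$.
The set $F$ of terminal points is obtained from the list of $2q$ points
\begin{equation}\label{eq:List}
(f(x)-x,\,x),\qquad (f(x)/2,\,x),\qquad x\in A,
\end{equation}
by deleting the entries with $f(x)=2x$. The deleted entries are not clean, and the
remaining ones are distinct.

For $\omega=(x_0,x_1)$, let $\sigma=\sigma(\omega)$ be the largest $\ell$ for which
$(x_0,\ldots,x_\ell)$ is a trail. Suppose that $\sigma\geq1$. Then either
$x_{\sigma+1}=x_\sigma$, or $(x_\sigma,x_{\sigma+1})$ repeats an earlier edge. If
it does so in the same direction, then it equals $\omega$, since $L$ is invertible.
We then call the trail {\it closed}; its orbit has no terminal point. If it equals
$(x_{j+1},x_j)$, then $x_{\sigma-1}=x_{j+2}$, which for a trail is possible only
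when $j=\sigma-1$. Thus, unless the trail is closed, $\sigma$ is the first positive
index whose point is terminal. In particular,
\begin{equation}\label{eq:KappaSigma}
\kappa(\omega)=\sigma(\omega)\quad
\text{unless $\omega\in\Fix H$ or the trail is closed,}
\end{equation}
and $\kappa=\infty$ for a closed trail.

\begin{lemma}\label{lemma:Terminal}
The number $\nu$ of entries of \eqref{eq:List} that are not clean satisfies
$\EE\nu\leq4q\rho$.
\end{lemma}

\begin{proof}
Take one of the two kinds of entry, and the corresponding $y(x)$ in (ii). For all
but $k^2\beta q$ sites $x$, the terms $\varphi_j(x,y(x))$, $0\leq j<k$, are
distinct. One of them is then noisy, except with probability $(1-\eps)^k$. The
reversed window follows these terms up to the first noisy one, and its next term is
uniform; this is also true if $x$ itself is noisy. Lemma \ref{lemma:Fresh} now gives
$\EE\nu\leq2q\,(k^2\beta+(1-\eps)^k+\rho)\leq4q\rho$.
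\end{proof}

\section{Regeneration along long orbits}\label{section:Long}

Fix $\lambda>0$, on which implied constants may depend. Put
$T=\lceil\lambda q\rceil$ and $\sigma_a=\sigma(\omega_a)$. We explore the trails
of $\omega_1$ and $\omega_2$ as follows. At time $0$ we reveal $U$, $\omega_1$,
$\omega_2$, and the values of $f$ at the first coordinates of these two points.
Then, for $a=1$ and afterwards for $a=2$, we pass through the indices
$j=1,\ldots,\min(\sigma_a,T)$ of the sequence $(x_j)$ of $\omega_a$, one per unit of
time. At the time of index $j$ the {\it current site} is $x_j$, and the edge
$\{x_{j-1},x_j\}$ becomes {\it explored}. The step ends by revealing $f(x_j)$.

Let $\cF_t$ be the information available at time $t$, before that value is
revealed. Let $V_t$ be the set $U$, less the two first coordinates and the current
sites at all times up to and including $t$. Both remain constant after the
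exploration ends. The time $t$ is {\it fresh} if its current site $u$ lies in
$V_{t-1}$. In that case, given $\cF_t$, the values of $f$ on $\{u\}\cup V_t$ are
independent and uniform, and all other values are known.

With $m=\#U$, call $t$ {\it early} if $m\geq q/(2M)$ and $\#V_t\geq m/M$. Since
$\#V_t$ drops by one at each fresh time,
\begin{equation}\label{eq:Clock}
\#V_t\geq\frac q{2M^2}\quad\text{for early }t,\qquad\qquad
\sum_{t\text{ early and fresh}}\frac1{\#V_t}\leq\log M+1 .
\end{equation}
Call $t$ {\it good} if every trail of length $B$ with no edge explored by time $t$
has $2s+1$ disjoint edges inside $V_t$. Let $\cD$ be the event that the two explored
trails have no common edge. The aim of this section is the following result.

\begin{theorem}\label{theorem:Good}
With probability $1-O(1/q)$, we have $m\geq q/(2M)$, the event $\cD$ holds, and
every early time is good.
\end{theorem}

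The proof rests on an exact identity. Condition on some information which
determines sites $w,u$ and a non-empty set $V\not\ni u$, and given which $f$ has
independent uniform values on $\{u\}\cup V$ and is known elsewhere. A sequence of
sites $\gamma=(v_0,\ldots,v_\ell)$, with $1\leq\ell<2B$, is {\it admissible} for
$(u,V)$ if $v_0\in V$ and neither $u$ nor $v_0$ occurs among $v_1,\ldots,v_\ell$. It
is an {\it excursion} if, in addition, its terms are distinct and none of its edges,
except possibly the last, is inside $V$.

Let $X\subset\Omega$ be a set such that membership of $(v,v')$ in $X$ is determined
by the given information and by $f(v')$. Among the excursions with
$(v_{\ell-1},v_\ell)\in X$, let $Y(X)$ count those for which $(w,u,\gamma)$ is a
segment. Let $Y^*(X)$ count those for which $(u',\gamma)$ is a segment for some
$u'\in V$.

\begin{lemma}\label{lemma:Kac}
Under this conditioning, every admissible $\gamma$ satisfies
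\begin{equation}\label{eq:Splice}
\PP\bigl((w,u,\gamma)\text{ is a segment}\bigr)
=q^{-2}\,\PP(\gamma\text{ is a segment}).
\end{equation}
Moreover
\begin{equation}\label{eq:Kac}
\EE\,Y(X)=\frac{\EE\,Y^*(X)}{q\,\#V},\qquad\qquad Y^*(X)\leq\#X .
\end{equation}
Finally, $Y^*(X)$ is at least the number of clean points of $X$ whose window avoids
$u$ and has an edge, other than the last, inside $V$.
\end{lemma}

\begin{proof}
The events that $\gamma$ is a segment and that it ends in $X$ depend only on
$f(v_1),\ldots,f(v_\ell)$. They are thus independent of $f(u)$ and $f(v_0)$. To
prefix $(w,u)$ to $\gamma$ we need $f(u)=w+v_0$ and $f(v_0)=u+v_1$, which has
probability $q^{-2}$. To prefix a site of $V$ we need $f(v_0)-v_1\in V$, which has
probability $\#V/q$. This proves both identities.

An excursion counted by $Y^*(X)$ is determined by its last point $\omega$, because
$\ell$ is the least positive integer with $L^{-\ell}\omega\in V\times V$. Hence
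$Y^*(X)\leq\#X$. For a point $\omega$ as in the last assertion, this choice of $\ell$
gives an excursion counted by $Y^*(X)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Good}]
The bound on $m$ follows from Chernoff's inequality. If $\cD$ fails, then
$\omega_2$ equals $L^{i-j}\omega_1$ or $L^{-i-j}G\omega_1$ for some $0\leq i,j<T$.
This has probability at most $4T/q^2$.

Fix a point of $\Omega$, and let $\pi$ be the segment of length $B$ starting there.
Let $\cB$ be the event that $\cL$ and $\cD$ hold, that there is a first time $\tau$
which is not good, that $\tau$ is early, and that $\pi$ is a trail witnessing the
failure at $\tau$. By a union bound, it suffices to prove $\PP(\cB)\leq q^{-3}$.

Reveal at time $0$ also the segment $\pi$ and the values of $f$ at its sites. This
gives a larger filtration $\cF'_t$. At a fresh time whose current site is not in
$\pi$, lemma \ref{lemma:Kac} applies to $\cF'_t$, with $V'_t=V_t\setminus\pi$ in
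place of $V$. By Doob's maximal inequality, except with probability $B^2q^{-10}$ we
have
\begin{equation}\label{eq:Doob}
\PP(\cL\text{ fails}\mid\cF'_t)\leq B^{-2}
\end{equation}
for all $t$.

If $\pi$ has $M^{45}$ disjoint edges inside $U$, mark that many by some fixed rule;
otherwise mark none. Let $n_t$ be the number of marked edges inside $V_t$. At each
step $n_t$ drops by at most one, and we call such a drop a {\it loss}. On $\cB$ we
have $n_0\geq M^{45}-2$ and $n_\tau\leq2s$. We show that so many losses are very
unlikely.

\medskip\noindent{\sl Step 1: charging losses to earlier times.}
Consider a loss at time $t'$, with index $j'>2B$ in the sequence $(x_j)$ being
explored. Let $j'-2B<j\leq j'-2$, and let $t$ be the time of index $j$. Call $j$
{\it eligible} if $t$ is fresh, $x_j\notin\pi$, and
$\gamma=(x_{j+1},\ldots,x_{j'})$ is admissible for $(x_j,V'_t)$. We charge the loss
to the time of the largest eligible index, if there is one. The corresponding
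$\gamma$ is either an excursion or not simple. Indeed, if $\gamma$ is simple, an edge
inside $V'_t$ other than the last would give a larger eligible index.

On $\cB$, every loss with $t'\leq\tau$ and $j'>2B$ is charged. To see this, note that
$t_0=t'-2B$ is good, and that the trail $(x_{j'-2B+1},\ldots,x_{j'-B+1})$ has no edge
explored by time $t_0$. It therefore has $2s+1$ disjoint edges inside $V_{t_0}$. The
window $(x_{j'-2B},\ldots,x_{j'})$ is explored by time $\tau$, so it has no edge in
common with $\pi$. By lemma \ref{lemma:Local}(a), at most $s$ of the $2s+1$ edges
meet $\pi$, and at most $s$ contain a site that is repeated in the window. Any
remaining edge $\{x_j,x_{j+1}\}$ gives an eligible index $j$.

\medskip\noindent{\sl Step 2: the expected charge.}
Let $c_t$ be the number of losses charged to $t$. Call $t$ {\it regular} if it is
early and fresh, its current site is not in $\pi$, \eqref{eq:Doob} holds at $t$, and
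$n_t\geq M^6$. This property is determined by $\cF'_t$. For regular $t$, let $Z$
consist of the $2n_t$ ends of the marked edges inside $V_t$. Each loss charged to $t$
yields a different $\gamma$, ending in $X=A\times Z$.

Given $\cF'_t$, the excursions contribute at most $2n_t/\#V'_t$ in expectation, by
\eqref{eq:Kac}. A non-simple segment of length less than $2B$ is determined by its
length and its last point, and that point is not clean. By lemma
\ref{lemma:Local}(c) and \eqref{eq:Doob}, the expected number of points of $X$ that
are not clean is at most $2n_t\cdot2q/B^2$. Using \eqref{eq:Splice}, we obtain
\begin{equation}\label{eq:Charge}
\EE(c_t\mid\cF'_t)\leq\frac{2n_t}{\#V_t-B-1}+\frac{2B}{q^2}\cdot\frac{4n_tq}{B^2}
\leq\frac{4n_t}{\#V_t}.
\end{equation}

\medskip\noindent{\sl Step 3: an upper bound for the total charge.}
Divide time into blocks $(2Bb,\,2B(b+1)]$, $b\geq0$. Put $\alpha=M^6/(2s)=M^2/4$ and
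$$
S_b=\min\Bigl(\frac1\alpha,\ \sum_t\frac{c_t}{n_t}\Bigr),\qquad\qquad
\Lambda_b=\sum_t\frac4{\#V_t},
$$
where both sums run over the regular times of block $b$. These variables are
determined by $\cF'_{2B(b+2)}$, and \eqref{eq:Charge} gives
$\EE(S_b-\Lambda_b\mid\cF'_{2Bb})\leq0$. We have $\alpha S_b\leq1$, and
$4\alpha\Lambda_b\leq1$ by \eqref{eq:Clock}. Hence
$$
e^{\alpha(S_b-4\Lambda_b)}\leq(1+2\alpha S_b)(1-2\alpha\Lambda_b)
\leq1+2\alpha(S_b-\Lambda_b).
$$
The partial products of the left-hand side over even $b$ thus form a
supermartingale, and so do those over odd $b$. By Markov's inequality and
\eqref{eq:Clock}, except with probability $2e^{-\alpha}$,
\begin{equation}\label{eq:Upper}
\sum_bS_b\leq4\sum_b\Lambda_b+2\leq16\log M+18 .
\end{equation}

\medskip\noindent{\sl Step 4: a lower bound on $\cB$.}
Suppose that $\cB$ occurs and that \eqref{eq:Doob} holds for all $t$. Consider only
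the losses up to time $\tau$. They occur at distinct noisy sites of $\pi$. By lemma
\ref{lemma:Local}(a), applied to each of the two trails, at most $2s$ of them occur
in any $4B$ consecutive times, and at most $2s$ have index at most $2B$. In
particular, they contribute at most $2s/M^6=1/\alpha$ to the sum in any one $S_b$,
so the minimum does not reduce their contribution.

For each $n$ with $M^6\leq n\leq M^{45}-2$, one of these losses takes the count from
$n$ to $n-1$. If its index exceeds $2B$, it is charged to a time $t$ with
$n\leq n_t\leq n+2s\leq2n$, and this time is regular. Therefore
$$
\sum_bS_b\geq\sum_{n=M^6}^{M^{45}-2}\frac1{2n}-\frac{2s}{M^6}\geq19\log M ,
$$
which is incompatible with \eqref{eq:Upper}. We conclude that
$\PP(\cB)\leq B^2q^{-10}+2e^{-M^2/4}\leq q^{-3}$.
\end{proof}

\section{The limit distribution}\label{section:Limit}

We now show that a trail ends at rate $2/q$ per step, and so prove theorem
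\ref{theorem:Main}. Let $t$ be a fresh time, of index $j$. Write $Y_t$ and $Y^*_t$
for the quantities of lemma \ref{lemma:Kac}, taken with respect to $\cF_t$, with
$(w,u,V)=(x_{j-1},x_j,V_t)$.

\begin{lemma}\label{lemma:Rates}
Let $I$ be a random set of early fresh times such that $\{t\in I\}\in\cF_t$ for all
$t$, and let $\Theta=\sum_{t\in I}1/\#V_t$. Then, uniformly in the choice of $I$,
$$
\EE\sum_{t\in I}Y_t(\Omega)=q\,\EE\Theta+o(q),\qquad\qquad
\EE\sum_{t\in I}Y_t(F)=2\,\EE\Theta+o(1).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:Kac} we may replace $Y_t(X)$ by $Y_t^*(X)/(q\,\#V_t)$. The upper bounds
follow from $\#\Omega=q^2$ and $\#F\leq2q$. For the lower bounds we may assume the
event of theorem \ref{theorem:Good}, because its complement contributes
$O(\log M/q)$ to $\EE\Theta$. On that event, $Y^*_t(X)$ counts every clean point of
$X$ whose window contains neither the current site nor an explored edge.

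A site lies in at most $(2B+1)q$ windows, and an edge in at most $4B$. Hence
$$
q^2-Y_t^*(\Omega)\leq\#\{\text{points that are not clean}\}+(2B+1)q+8BT .
$$
By \eqref{eq:Clock}, the error in the first formula is
$O((\rho q+B)\log M)=o(q)$.

A clean terminal point whose window contains an explored edge is the first terminal
point reached by following one of the two explored trails in one of its two
directions. There are at most four such points. Hence
$2q-Y_t^*(F)\leq\nu+4+r_t$, where $r_t$ is the number of terminal points whose
window contains the current site. Fresh times have distinct current sites, so
$\sum_{t\in I}r_t\leq2q(2B+1)$. By lemma \ref{lemma:Terminal} and \eqref{eq:Clock},
the error in the second formula is $O(\rho\log M+BM^2/q)=o(1)$.
\end{proof}

To interpret these sums, say that a fresh time $t$ of index $j$ {\it covers} the
index $j'$ of the same sequence if $(x_{j+1},\ldots,x_{j'})$ is an excursion for
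$(x_j,V_t)$. Then $j+2\leq j'\leq j+2B$, and $Y_t(X)$ is the number of indices
covered by $t$ whose point lies in $X$.

\begin{lemma}\label{lemma:Cover}
The following hold in the sequence of $\omega_a$, for $a=1,2$.
\begin{enumerate}
\item[(a)] No index is covered twice.
\item[(b)] A covered index whose point is terminal equals $\sigma_a$.
\item[(c)] If $\cD$ holds and all times are good, then every index $j'$ with
$2B<j'\leq\min(\sigma_a,T)+1$ whose point is clean is covered.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $j'$ is covered from the indices $j<i$, and let $t$ be the time of
$j$. Then $\{x_i,x_{i+1}\}$ is inside $V_t$, and is an edge of the first excursion
other than its last. This is impossible.

(b) Let $t$, of index $j$, cover $j'$. No point of positive index less than $j$ is
terminal, since $j\leq\sigma_a$. The point of index $j$ is not terminal, since
$x_{j+1}\in V_t$ while $x_{j-1},x_j\notin V_t$. Those of index strictly between $j$
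and $j'$ are not terminal, since $(x_j,\ldots,x_{j'})$ is simple. So $j'$ is the
first terminal index.

(c) Let $t_0$ be the time of index $j'-2B$. As $t_0$ is good, the trail
$(x_{j'-2B+1},\ldots,x_{j'-B+1})$ has an edge inside $V_{t_0}$. Take the largest
$j\leq j'-2$ for which $\{x_j,x_{j+1}\}$ is inside $V_{t_0}$. The window is simple,
so the time of $j$ is fresh and covers $j'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Main}]
First let $I$ consist of all early fresh times. Lemma \ref{lemma:Cover}(a) gives
$\sum_{t\in I}Y_t(\Omega)\leq2(T+2B)$, so $\EE\Theta=O(1)$ by lemma
\ref{lemma:Rates}. If $m\geq q/(2M)$ and some time is not early, then $\#V_t$ takes
every integer value between $m/M$ and $m-3$ at a time in $I$, so that
$\Theta\geq\log M-1$. By Markov's inequality and theorem \ref{theorem:Good}, with
probability $1-o(1)$ the event $\cD$ holds and all times are early and good.

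Next we exclude closed trails. Suppose that the trail of $\omega_a$ is closed, with
$\sigma_a\leq T$, and that $\omega_a$ is clean. Then $\sigma_a>2B$, and the point of
index $\sigma_a+1$ is $\omega_a$. On the event just described, this index is covered
by a time in $I$. But \eqref{eq:Kac} and \eqref{eq:Clock} give
$\EE\sum_{t\in I}Y_t(\{\omega_1,\omega_2\})\leq2(\log M+1)/q$. Since $\omega_a$ is
clean with probability $1-o(1)$,
\begin{equation}\label{eq:Closed}
\PP(\text{the trail of $\omega_a$ is closed and }\sigma_a\leq T)\to0 .
\end{equation}

Now fix $a$, an integer $0\leq J\leq T$, and an event $\cA$ which is decided before
the exploration of the trail of $\omega_a$ begins. On $\cA$, let $I$ consist of the
early fresh times of that trail with index at most $J$. Outside $\cA$, let $I$ be
empty. We claim that, uniformly in $J$ and $\cA$,
\begin{align}
\EE\sum_{t\in I}Y_t(\Omega)&=\EE\bigl[\one_\cA\min(\sigma_a,J)\bigr]+o(q),
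\label{eq:Time}\\
\EE\sum_{t\in I}Y_t(F)&=\PP(\cA,\ \sigma_a\leq J)+o(1).\label{eq:End}
\end{align}
Both rest on the fact that, given $f$, the point of any fixed index is uniform.

On $\cA$, the sum in \eqref{eq:Time} is at most $\min(\sigma_a,J)+2B$. By lemma
\ref{lemma:Cover}(c), outside an event of probability $o(1)$ it falls short of
$\min(\sigma_a,J)$ by at most $2B$ plus the number of indices up to $T$ whose point
is not clean. That number has mean at most $\rho T$. This proves \eqref{eq:Time}.

The sum in \eqref{eq:End} is $0$ or $1$, by lemma \ref{lemma:Cover}(a,b). With
probability $1-O(B/q)$ we have $\sigma_a\geq1$, and no index in
$[1,2B]\cup(J,J+2B]$ has a terminal point. By lemma \ref{lemma:Terminal}, with
probability at least $1-4\rho T/q$ every terminal point with index in $[1,T]$ is
clean. Together with \eqref{eq:Closed} and lemma \ref{lemma:Cover}, this shows that
the sum equals the indicator of $\cA\cap\{\sigma_a\leq J\}$ with probability
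$1-o(1)$. This proves \eqref{eq:End}.

Put $p(J)=\PP(\cA,\ \sigma_a>J)$ and $\bar p(J)=\PP(\cA)-(2/q)\sum_{0\leq i<J}p(i)$.
Lemma \ref{lemma:Rates}, with \eqref{eq:Time} and \eqref{eq:End}, says that
$p(J)=\bar p(J)+o(1)$, uniformly for $J\leq T$. Hence
$\bar p(J+1)=(1-2/q)\,\bar p(J)+o(1/q)$, and so
$$
\PP(\cA,\ \sigma_a>J)=\PP(\cA)\,e^{-2J/q}+o(1).
$$
Given $x>0$, take $\lambda=x$ and $J=\lfloor xq/2\rfloor$. Apply this formula with
$a=1$ and $\cA$ the sure event, and then with $a=2$ and $\cA=\{\sigma_1>J\}$. We
obtain \eqref{eq:Arrivals} with $\sigma$ in place of $\kappa$. By
\eqref{eq:KappaSigma} and \eqref{eq:Closed} it holds for $\kappa$ as well, and lemma
\ref{lemma:Reduction} completes the proof.
\end{proof}

\section{Concluding remarks}\label{section:Remarks}

We have shown that the gamma law, previously established as an average over all
pairs of involutions, holds for almost every H\'enon map \eqref{eq:Henon}, and for
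sparse random perturbations of those of fixed degree. We add four remarks.

\vspace{5pt}\noindent{\bf (1)}
The bound on $\eps$ in theorem B cannot be lowered by more than the factor
$\log\log q$ without learning something about the unperturbed map. A cycle of
$L_{f_0}$ of period $t$ survives the perturbation with probability at least
$(1-\eps)^t$. So the gamma law for some $\eps=O(1/\log q)$ would imply that, for
every constant $K$, only $o(q^2)$ points have period at most $K\log q$ under
$L_{f_0}$. B\'ezout's theorem, which allows $d^t$ points of period $t$, gives this
only for $K<2/\log d$.

\vspace{5pt}\noindent{\bf (2)}
When the unperturbed orbits can be followed for longer, much less noise suffices.
Let $A=\FF_p$ and $f_0(x)=2x+1$. Then $\varphi_j=x+j(y-x)+j(j-1)/2$, and every
cycle of $L_{f_0}$ has period $p$. The two sequences in (ii) are $x+j(j+1)/2$ and
$x+j^2/2$, so $f_0$ is $(k,1/p)$-dispersive whenever $2k<p$. Taking
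$k=M=\lceil p^{1/2001}\rceil$ in theorem \ref{theorem:Main} gives the gamma law for
all $\eps\geq p^{-1/3000}$.

\vspace{5pt}\noindent{\bf (3)}
The proof of theorem A applies to a uniformly random function on any abelian group
of odd order. With $A=\FF_r^n$ it gives the gamma law for almost all polynomial
automorphisms of the form \eqref{eq:Henon} in dimension $2n$. With $A=\ZZ/q\ZZ$ it
gives the law for the lattice standard map $x_{j+1}-2x_j+x_{j-1}=\psi(x_j)$, for
almost every force function $\psi$.

\vspace{5pt}\noindent{\bf (4)}
Characteristic two is not covered. There $h$ equals $q$ times the number of zeros
of $f$, so the scale $z$ is itself random. Nor does our argument reach the Poisson
law for repeated periods in \cite[theorem B]{RV09}, which would require a local
limit theorem for $\sigma$.

\end{document}
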